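\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE\bf About the measure of non-ergodic\\[0.5ex]
lima\c{c}on billiards near the cardioid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We prove that the lima\c{c}on billiards within distance $d$ of the cardioid are non-ergodic for a set of parameters of measure at least $c\,d^2$. The proof follows the whispering gallery orbits $A^nBB$ from the cardioid to their birth. For large $n$ this is a saddle--node bifurcation at distance asymptotic to $an^{-3/2}$, a law found numerically by Dullin and B\"acker. Each orbit is elliptic on exactly two parameter intervals, with widths asymptotic to multiples of $n^{-9/2}$ and $n^{-4}$. On the wider interval the rescaled return map converges to a cubic H\'enon map. This gives invariant curves and a lower bound for the area of the islands.

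\section{Introduction}

The classical ergodic billiards in the plane have corners, cusps or jumps of curvature, and smoothing such a singularity can create stable periodic orbits. When the smoothing is controlled by one parameter, one may ask whether elliptic islands occur arbitrarily close to the ergodic limit, and for how large a set of parameters.

We study these questions for Robnik's lima\c{c}on billiards \cite{Rob83}, whose boundary in polar coordinates is
\begin{equation}
\rho(\phi)=1+\eps\cos\phi\;,\qquad 0\le\eps\le1\;.
\end{equation}
The family leads from the circle to the cardioid, which is hyperbolic and ergodic \cite{Woj86,Sza92,Mar93}. For $\eps<\frac12$ ergodicity is excluded by Lazutkin's caustics \cite{Laz73}. They are destroyed at $\eps=\frac12$ \cite{Mat82}, but Hayli et al.\ \cite{HDMS87} found islands which survive somewhat beyond this value.

For $\eps$ close to $1$ the cusp is replaced by a small smooth dimple, and the published results known to us are numerical. Dullin and B\"acker \cite{DB01} continued the periodic orbits up to period 13 away from the cardioid and measured their stable intervals. They also followed the orbits with code $A^nBB$ \cite{BD97}, which creep once around the boundary in $n$ steps and return by way of the vertex $\phi=0$. These orbits appeared to be born in saddle--node bifurcations, at parameters fitted by $1-1.65\,n^{-3/2}$. This is their evidence for islands arbitrarily close to the cardioid. They did not check the twist condition, and the asymptotic behaviour of the total width of the stable intervals remained undetermined.

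We prove the power law, find the widths of the stable intervals of these orbits, and establish nonlinear stability. Below, $\sim$ means that the ratio tends to $1$.

\begin{theorem}
There are constants $a,a_1,a_2>0$ such that the following holds for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] The orbit $A^nBB$ of the cardioid continues as a symmetric billiard orbit down to a parameter $\eps_n$, where it meets a hyperbolic orbit in a saddle--node bifurcation. Moreover
\[
1-\eps_n\sim a\,n^{-3/2}\;,\qquad \eps_{n+1}-\eps_n\sim\tfrac32a\,n^{-5/2}\;.
\]
\item[(ii)] The orbit is elliptic on exactly two intervals $J_n',J_n\subset(\eps_n,1]$. Both lie within $O(n^{-7/2})$ of $\eps_n$, and
\[
|J_n'|\sim a_1n^{-9/2}\;,\qquad |J_n|\sim a_2n^{-4}\;.
\]
\item[(iii)] For all $\eps\in J_n$ outside a closed countable set, the orbit is surrounded by invariant curves and the billiard is not ergodic. For each $\eta>0$ there is $c>0$ such that, for large $n$ and on a fraction at least $1-\eta$ of $J_n$, the islands have total phase space area at least $c(1-\eps)^4$.
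\end{enumerate}
The non-ergodic parameters in $(1-d,1)$ therefore contain an open set of Lebesgue measure
\begin{equation}\label{measure}
\Big(\frac{a_2}{3a^2}+o(1)\Big)\,d^2\qquad\text{as }d\to0\;.
\end{equation}
\end{theorem}

The constants are given in (\ref{a}) and (\ref{a12}) in terms of a rational recursion. No step of the proof relies on numerical experiments.

Several of the ideas have precedents. Bunimovich and Grigo \cite{BG10,BG18} obtained stable orbits from arcs which are not absolutely focusing, in particular in smoothed stadia; see also \cite{Gri26}. There the boundary can be adjusted to secure the twist, a freedom which the lima\c{c}on does not offer. Turaev and Rom-Kedar \cite{TR98} found islands near dispersing billiards with softened walls, and Duarte \cite{Dua94} in the standard map with large parameter. Rescaling a return map to a H\'enon map is a standard tool near homoclinic tangencies; see \cite{DGGLS13} for reversible maps and \cite{GGO16} for the cubic case. We also use Lazutkin's coordinate along the boundary \cite{Laz73}.

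Here the long passage near a saddle is replaced by the passage along the boundary. We control it for complex initial data, so that estimates of derivatives follow from Cauchy's formula. In the limit the passage depends on a single adiabatic invariant, and we show that this invariant has a nondegenerate minimum. The information lost in the limit is recovered from area preservation.

\section{Constructing and continuing the orbits}

A segment of an orbit receives the letter $A$ if $\phi\in(-\pi,\pi)$ decreases along it, and $B$ if it increases. In the cardioid a word determines at most one periodic orbit \cite{BC98,Dul98}. The orbit $A^nBB$ leaves the vertex, strikes one side of the dimple, follows the boundary to the other side and returns. We treat in turn the reflections near the dimple, the glancing reflections which follow, and the flight from the vertex.

Put $\delta=1-\eps$ and $t=\pi-\phi$, and reflect the table so that its boundary is $Z(t)=(1-\eps\cos t)e^{it}$. The dimple is at $t=0$ and the vertex at $t=\pi$. With $\mu=(t+t')/2$ and $h=(t'-t)/2$ we have
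\[
Z(t')-Z(t)=2\sin h\;e^{3i\mu/2}\Big[(1+\eps\cos h)\sin\tfrac\mu2+i(1-\eps\cos h)\cos\tfrac\mu2\Big].
\]
The direction of a chord and the law of reflection are therefore
\begin{gather}
\alpha(t,t')=\tfrac32\mu+\arctan\Big(\frac{1-\eps\cos h}{1+\eps\cos h}\cot\frac\mu2\Big)\;,\label{alpha}\\
\alpha(t_{k-1},t_k)+\alpha(t_k,t_{k+1})=2\alpha(t_k,t_k)\;.\label{refl}
\end{gather}

Near the dimple we use the scaling
\begin{equation}\label{scale}
\lambda=n^{-3/4}\;,\qquad t=\lambda\tau\;,\qquad\delta=\tfrac12\lambda^2z\;.
\end{equation}
As $n\to\infty$ we have $2\lambda^{-2}\operatorname{Re}Z\to z+\tau^2$ and $2\lambda^{-3}\operatorname{Im}Z\to z\tau+\tau^3$, while $\alpha/\lambda$ tends to
\[
s(\tau,\tau')=\frac{z+\tau^2+\tau\tau'+\tau'^2}{\tau+\tau'}\;.
\]
These limits are locally uniform for complex arguments. An incoming ray $\operatorname{Im}Z=\lambda m\operatorname{Re}Z+\frac12\lambda^3b$ first hits the limiting boundary at $\tau_0=p$, where
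\begin{equation}\label{b}
b=zp+p^3-m(z+p^2)\;.
\end{equation}
The subsequent reflections obey the recursion
\begin{equation}\label{rec}
\begin{aligned}
m+s(\tau_0,\tau_1)&=2s(\tau_0,\tau_0)\;,\\
s(\tau_{k-1},\tau_k)+s(\tau_k,\tau_{k+1})&=2s(\tau_k,\tau_k)\;,\qquad k\ge1\;.
\end{aligned}
\end{equation}
The derivatives of $s$ are
\begin{gather}
s_1=1-\frac{z+\tau'^2}{(\tau+\tau')^2}\;,\qquad s_2=1-\frac{z+\tau^2}{(\tau+\tau')^2}\;,\label{s12}\\
D^2s[\xi,\xi']=\frac{2\big(z(\xi+\xi')^2+(\tau'\xi-\tau\xi')^2\big)}{(\tau+\tau')^3}\;,\label{hess}
\end{gather}
where (\ref{hess}) is the Hessian form on the vector $(\xi,\xi')$. If $\tau'>\tau>0$ and $0\le z\le3\tau^2$, then $0<s_1<s_2<1$ and $s_1+s_2\le\frac32$.

Let $m=0$, $p>0$ and $0\le z\le3p^2$. Put $v_k=2\tau_k\big(s(\tau_k,\tau_{k+1})-s(\tau_k,\tau_k)\big)$. Direct calculation and (\ref{rec}) give
\begin{equation}\label{v}
v_0=z+3p^2\;,\quad v_k=(\tau_{k+1}^2-\tau_k^2)s_1\;,\quad v_{k+1}=(\tau_{k+1}^2-\tau_k^2)s_2\;,
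\end{equation}
with $s_1,s_2$ evaluated at $(\tau_k,\tau_{k+1})$. The function $s(\tau_k,\cdot)$ increases to infinity on $[\tau_k,\infty)$. By induction, (\ref{rec}) has a unique increasing solution, and $v_k$ increases. Hence $\tau_{k+1}^2-\tau_k^2>v_0$ and $\tau_k\to\infty$. Since $s$ is symmetric and convex, (\ref{rec}) also implies $s(\tau_k,\frac12(\tau_{k-1}+\tau_{k+1}))\le s(\tau_k,\tau_k)$, so that
\begin{equation}\label{concave}
\tau_{k-1}+\tau_{k+1}\le2\tau_k\;.
\end{equation}
In particular the steps are bounded, and the orbit becomes glancing.

For the glancing reflections we use Lazutkin's coordinate of the cardioid,
\[
x(t)=\int_0^t\big(2\sin\tfrac{t'}2\big)^{1/3}dt'\;,\qquad\Lambda=x(2\pi)\;,
\]
and write $x_k=x(t_k)$, $y_k=x_{k+1}-x_k$. Their analogues for (\ref{rec}) are $X_k=\frac34\tau_k^{4/3}$ and $Y_k=X_{k+1}-X_k$.

\begin{lemma}\label{gallery}
There are $\vartheta,c,C>0$ with the following property. Let $\delta,x_K,y_K$ be complex with
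\[
|\arg x_K|,\ |\arg y_K|<\vartheta\;,\qquad|y_K|<c|x_K|\;,\qquad|\delta|<c|x_K|^{3/2}\;.
\]
As long as $|x_k|<\frac34\Lambda$, equation (\ref{refl}) continues the orbit holomorphically, and for $j\ge k\ge K$
\begin{gather*}
|y_k-y_K|\le\tfrac12|y_K|\;,\qquad|x_k|\ge\tfrac12\big(|x_K|+(k-K)|y_K|\big)\;,\\
|y_j-y_k|\le C|y_K|\big(|\delta|\,|x_k|^{-3/2}+|y_K|^2|x_k|^{-2}\big)\;.
\end{gather*}
The same holds for (\ref{rec}), with $(X,Y,z)$ in place of $(x,y,\delta)$ and no upper bound on $|X_k|$.
\end{lemma}

\begin{proof}
The inverse function $t(x)$ is analytic on $(0,\Lambda)$, and near $0$ it is a holomorphic function of $x^{3/4}$. For small $\vartheta$ it therefore extends to the sector $|\arg x|<4\vartheta$, $0<|x|<\frac45\Lambda$. There $|t|$ and $|\sin\frac t2|$ are comparable to $|x|^{3/4}$.

For $|\arg x|<2\vartheta$ and $0<|x|<\frac34\Lambda$ put $\nu=\delta x^{-3/2}$ and
\[
\Theta(r)=x^{-3/4}\big[\alpha(t(x),t(x+rx))-\alpha(t(x),t(x))\big]=\Theta_1r+\Theta_2r^2+\dots
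\]
The argument of the arctangent in (\ref{alpha}) is $O(|x|^{3/4}(|\nu|+|r|^2))$. Thus $\Theta$ is holomorphic and bounded for small $r$ and $\nu$, uniformly in $x$. At $\delta=0$,
\[
\alpha(t,t')-\alpha(t,t)=\tfrac34(t'-t)+\tfrac1{16}(t'-t)^2\cot\tfrac t2+\dots\;,
\]
and $t_{xx}=-\frac16t_x^2\cot\frac t2$. Hence $\Theta_1=\frac34x^{1/4}t_x+O(\nu)$ is bounded away from zero, and $\Theta_2=O(\nu)$.

The reflection law at $x=x_k$ is $\Theta(r_-)+\Theta(r_+)=0$, with $r_-=-y_{k-1}/x_k$ and $r_+=y_k/x_k$. Its small solution is
\[
r_+=-r_--2(\Theta_2/\Theta_1)r_-^2-4(\Theta_2/\Theta_1)^2r_-^3+O(r_-^4)\;.
\]
Consequently
\begin{equation}\label{step}
|y_k-y_{k-1}|\le C\big(|\delta|\,|x_k|^{-5/2}|y_{k-1}|^2+|x_k|^{-3}|y_{k-1}|^4\big)\;.
\end{equation}

Suppose $|y_i/y_K-1|<\vartheta/2$ for $K\le i<k$. Then $|\arg x_k|<2\vartheta$, and the lower bound on $|x_k|$ holds. Summing (\ref{step}) gives $|y_k/y_K-1|\le C'(c+c^2)$, which closes the induction for small $c$. Summing from $k+1$ to $j$ gives the last estimate. For (\ref{rec}) the proof is the same, with $\tau$ and $2/\tau$ in place of $2\sin\frac t2$ and $\cot\frac t2$.
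\end{proof}

The real solutions of (\ref{rec}) found above satisfy the hypotheses for large $K$, and so do those with nearby complex data. Hence
\begin{equation}\label{asym}
Y_k=I+O(k^{-3/2})\;,\qquad X_k=kI+\psi+O(k^{-1/2})\;,
\end{equation}
where $I$ and $\psi$ are holomorphic in $(p,m,z)$, and $I>0$ for real data. By Cauchy's formula (\ref{asym}) may be differentiated. We call $I$ the adiabatic invariant. It is homogeneous:
\begin{equation}\label{homog}
I(cp,cm,c^2z)=c^{4/3}I(p,m,z)\qquad(c>0)\;.
\end{equation}
The bifurcations are caused by the following property of $I$.

\begin{lemma}\label{fold}
For $m=0$ and $z=1$, the function $p\mapsto I$ has exactly one critical point on $[1/\sqrt3,\infty)$. It lies in $(1/\sqrt3,3/4)$, and there $I_{pp}>0$ and $I_m<0$.
\end{lemma}

\begin{proof}
Write the linearisation of (\ref{rec}) for $k\ge1$ as $(\LL\xi)_k=0$. The coefficients of $\xi_{k-1}$ and $\xi_{k+1}$ are $s_1(\tau_{k-1},\tau_k)$ and $s_2(\tau_k,\tau_{k+1})$. By (\ref{v}) we can define
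\[
G_k=v_ks_2(\tau_k,\tau_{k+1})=v_{k+1}s_1(\tau_k,\tau_{k+1})\;,\qquad
[\xi,\chi]_k=G_k(\xi_k\chi_{k+1}-\xi_{k+1}\chi_k)\;.
\]
Then, whenever $\LL\xi=0$,
\begin{equation}\label{green}
[\xi,\chi]_k-[\xi,\chi]_{k-1}=v_k\xi_k(\LL\chi)_k\;.
\end{equation}
By (\ref{s12}), $G_k/G_{k-1}=s_2(\tau_k,\tau_{k+1})/s_1(\tau_{k-1},\tau_k)>1$. By (\ref{v}) and (\ref{asym}), $G_k\sim\frac98I\tau_k^{2/3}$. Applying $\LL$ to the constant sequence and to $(\tau_k)$, and using (\ref{concave}), we find
\begin{equation}\label{super}
\begin{aligned}
(\LL1)_k&<\frac1{\tau_k^2}-\sum_\pm\frac2{(\tau_k+\tau_{k\pm1})^2}\le0\;,\\
(\LL\tau)_k&=\frac2{\tau_k}-\sum_\pm\frac2{\tau_k+\tau_{k\pm1}}\le0\;.
\end{aligned}
\end{equation}

Each solution of $\LL\xi=0$ comes from a variation of $(p,m)$ and satisfies $\xi_k=\tau_k^{-1/3}dX_k(\xi)$. For two solutions the Wronskian is constant, and (\ref{asym}) gives its value:
\[
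[\xi,\chi]=\tfrac98I\,\big(d\psi(\xi)\,dI(\chi)-d\psi(\chi)\,dI(\xi)\big)\;.
\]
Thus $d\psi$ and $dI$ are independent, and there is a solution $\zeta$ with $d\psi(\zeta)=1$ and $dI(\zeta)=0$. The sequence $\tau_k^{1/3}\zeta_k$ tends to $1$ with increments $O(k^{-3/2})$, whereas $\tau_{k+1}/\tau_k-1\sim3/(4k)$. So $\zeta_k>\zeta_{k+1}>0$ for large $k$. Backward induction, using (\ref{green}) with $\chi=1$ and (\ref{super}), extends this to all $k\ge0$. Evaluating $[\zeta,\xi]$ at $k=0$ shows that
\begin{equation}\label{sign}
dI(\xi)\text{ has the sign of }\xi_1-(\zeta_1/\zeta_0)\xi_0\;,\qquad0<\zeta_1/\zeta_0<1\;.
\end{equation}

Let $s_1,s_2$ now be evaluated at $(p,\tau_1)$. Variation of $m$ gives $\xi_0=0$ and $\xi_1=-1/s_2$, so $I_m<0$. Variation of $p$ gives $\xi_0=1$ and $\xi_1=(3-p^{-2}-s_1)/s_2$. At $p=1/\sqrt3$ we have $\xi_1<0$, so $I_p<0$. For $p\ge3/4$, maximising over $\tau_1$ yields
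\[
s_1+s_2-1=\frac{2(p\tau_1-1)}{(p+\tau_1)^2}\le\frac{p^2}{2(1+p^2)}<2-p^{-2}\;.
\]
The last inequality is equivalent to $3p^4+2p^2>2$. Hence $\xi_1>1$ and $I_p>0$. Critical points therefore exist, and all lie in $(1/\sqrt3,3/4)$. It remains to show that $I_{pp}>0$ at each of them, since this also gives uniqueness.

At a critical point $\xi=\partial_p\tau$ equals $\zeta/\zeta_0$. Thus $1=\xi_0>\xi_1>\dots>0$ and $\psi_p>0$. Let $\chi=\partial_p^2\tau$, and let $H_k\ge0$ be the form (\ref{hess}) at $(\tau_k,\tau_{k+1})$ on the vector $(\xi_k,\xi_{k+1})$. Differentiating (\ref{rec}) twice gives
\[
\chi_0=0\;,\qquad s_2\chi_1=\frac2{p^3}-H_0\;,\qquad(\LL\chi)_k=\frac{2\xi_k^2}{\tau_k^3}-H_{k-1}-H_k\;.
\]
Since $\tau_k^{1/3}\chi_k=\partial_p^2X_k+O(1/k)$, it follows from (\ref{asym}) that $[\xi,\chi]_k\to\frac98I\psi_pI_{pp}$. Summing (\ref{green}) and dropping positive terms, we obtain
\begin{equation}\label{sum}
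\tfrac98I\psi_pI_{pp}\ge\frac{2v_0}{p^3}-\sum_{k\ge0}(v_k+v_{k+1})H_k\;.
\end{equation}

The quantity $\tau_{k+1}\xi_k-\tau_k\xi_{k+1}=[\xi,\tau]_k/G_k$ is positive. It decreases by (\ref{green}) and (\ref{super}), so it is less than $\tau_1$. Also $v_k+v_{k+1}\le\frac32(\tau_{k+1}^2-\tau_k^2)$. The sum in (\ref{sum}) is therefore at most
\[
3(4+\tau_1^2)\sum_{k\ge0}\frac{\tau_{k+1}-\tau_k}{(\tau_k+\tau_{k+1})^2}
\le3(4+\tau_1^2)\Big(\frac{\tau_1-p}{(\tau_1+p)^2}+\frac1{4\tau_1}\Big)\;,
\]
where the terms with $k\ge1$ were bounded by $\frac14(\tau_k^{-1}-\tau_{k+1}^{-1})$.

Now $\tau_1$ is the positive root of $\tau^2-(2p+p^{-1})\tau-2p^2$. In our range $2.82<2p+p^{-1}<2.89$ and $\frac23<2p^2<\frac98$, so $3<\tau_1<3.25$. The fraction $(\tau_1-p)/(\tau_1+p)^2$ decreases in both variables there, and $p>0.57$. Hence the sum is less than
\[
3\,(4+3.25^2)\Big(\frac{2.43}{3.57^2}+\frac1{12}\Big)<12\;.
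\]
On the other hand $2v_0/p^3=2p^{-3}+6p^{-1}>12.7$. Thus $I_{pp}>0$.
\end{proof}

The limiting form of the periodicity condition will be $I(p,0,z)=\Lambda$. By (\ref{homog}) its solutions form an analytic arc parametrised by $\kappa=z/p^2\in[0,3]$, and for $\kappa>0$
\[
z=\big(\Lambda/I(\kappa^{-1/2},0,1)\big)^{3/2}\;.
\]
By Lemma~\ref{fold}, $z$ increases from $0$ to a nondegenerate maximum $z_*$ at some $\kappa_*<3$. We call this point the fold, and put
\begin{equation}\label{a}
a=\frac{z_*}2=\frac12\Big(\Lambda\Big/\min_{p\ge1/\sqrt3}I(p,0,1)\Big)^{3/2}\;.
\end{equation}
Let $\BB$ be the part of the arc with $0\le\kappa\le\kappa_1$, for a fixed $\kappa_1\in(\kappa_*,3)$. Euler's relation reads $pI_p+2zI_z=\frac43\Lambda$ on $\BB$. Together with Lemma~\ref{fold}, it shows that $I_p$ vanishes only at the fold, where
\begin{equation}\label{Iz}
z_*I_z=\tfrac23\Lambda\;.
\end{equation}

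Next we describe the rays which leave the boundary near the vertex. Let $e$ be arc length from the vertex, positive in the upper half plane. Let $f$ be the sine of the angle from the inward normal to the ray. The vertex is at $Z=-L$, with $L=1+\eps$, and has curvature $(1+2\eps)/L^2$. Up to terms of third order in $(e,f)$, the ray has direction $f-(1+2\eps)e/L^2$ and crosses $\operatorname{Re}Z=0$ at height $Lf-\eps e/L$. We use the linear coordinates
\begin{equation}\label{uw}
w=-\frac e{\lambda L}\;,\qquad u=\frac{2L}{\lambda^3}f+\frac wg\;,\qquad\text{where}\quad g=\frac{\lambda^2}{2\eps}\sim\tfrac12n^{-3/2}\;.
\end{equation}
As $n\to\infty$, the data of the ray satisfy $m\to w$ and $b\to u+c_3w^3$ with a constant $c_3$, uniformly for bounded complex $(u,w,z)$. Through (\ref{b}) we regard $I$ as a function of $(u,w,z)$, and $\BB$ as an arc in the plane $w=0$. At the fold
\begin{equation}\label{atfold}
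I_u=0\;,\qquad I_{uu}>0\;,\qquad I_w<0\;.
\end{equation}

Follow such a ray through the reflections $t_0,t_1,\dots$ to the middle of its passage along the boundary, and put
\[
U=\tfrac12\big(x_{\lfloor n/2\rfloor}+x_{\lceil n/2\rceil}-\Lambda\big)\;,\qquad
V=\tfrac n2\big(y_{\lfloor(n-1)/2\rfloor}+y_{\lfloor n/2\rfloor}\big)\;.
\]
Reflection in the axis combined with time reversal, $x_k\mapsto\Lambda-x_{n-k}$, acts as $(U,V)\mapsto(-U,V)$. Let $D=U_uV_w-U_wV_u$. We claim that, uniformly on a fixed complex neighbourhood of $\BB$ and hence with all derivatives,
\begin{equation}\label{limits}
U\to\tfrac12(I-\Lambda)\;,\qquad V\to I\;,\qquad nD\to-\frac8{9I}\;.
\end{equation}

Indeed, $nx_k\to X_k$ for each fixed $k$. Lemma~\ref{gallery} applies from a fixed index $K$ on, and gives $n|y_j-y_k|\le Ck^{-3/2}$ for $j\ge k\ge K$, uniformly in $n$. Hence $ny_k\to I$ when $k$ and $n$ both tend to infinity. Since $I$ is near $\Lambda$, the orbit stays in $|x|<\frac34\Lambda$ for $k\le n/2+2$. Averaging the steps gives the first two limits.

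For the third we use the invariant form $\sin\theta\,dl\wedge d\theta$, where $l$ is arc length and $\theta$ is the angle between the ray and the tangent. Its invariance extends to complex data by analyticity. At the vertex it equals $-de\wedge df=-\frac12\lambda^4du\wedge dw$. In the middle of the passage we have
\[
\theta=y\big(\tfrac34t_x+O(|y|+|\delta|)\big)\;,\qquad dl=\big(t_x^{-2}+O(\delta)\big)dx\;,
\]
and $U=x-\Lambda/2+O(y)$, $V/n=y+O(y^2)$, with analytic remainders. There the form equals $\frac9{16}(1+o(1))\,n^{-2}V\,dU\wedge dV$. Since $\lambda^4=n^{-3}$, the claim follows.

A ray with $w=0$ and $U=0$ generates a symmetric orbit of period $n+2$. By (\ref{limits}) and the implicit function theorem, these rays form an arc $\BB_n$ which converges to $\BB$ with all derivatives. On $\BB_n$ the parameter $z$ increases from $0$ to a nondegenerate maximum, which tends to $z_*$. Let $\eps_n$ be the corresponding value of $\eps$. Then (\ref{scale}) gives $1-\eps_n\sim an^{-3/2}$.

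We must still check that these orbits stay inside the table. The curvature has the sign of $1+2\eps^2-3\eps\cos t$. This expression increases on $[0,\pi]$, and at $t_0$ it equals $\frac12\lambda^2(3p^2-z+o(1))>0$. So the points $t_k$ advance by small steps along an arc of positive curvature. The sector of the table between two consecutive points is convex and contains their chord.

Along the line of the first chord, $\operatorname{Im}Z=O(\lambda^3)$ throughout the table. Since $|\operatorname{Im}Z(t)|\ge c|t|^3$ for $|t|\le\pi/2$, the line can meet the boundary only near the vertex, where it does so once, or at $|t|=O(\lambda)$. In the latter region the equation for an intersection tends to $z\tau+\tau^3=u$, which has a single real root, and this root is simple. The first chord therefore lies inside the table. The same arguments apply to nearby rays with $w=O(\lambda^2)$.

The word of the orbit is $A^nBB$. Thus $\BB_n$ is the continuation of the cardioid orbit with this word.

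\section{Bifurcations and islands}

Let $T$ be the billiard map. Reflection in the axis combined with time reversal gives two involutions on the rays leaving the vertex region. One is $S_1(e,f)=(-e,f)$, which by (\ref{uw}) is exactly
\begin{equation}\label{S1}
S_1(u,w)=(u-2w/g,\,-w)\;.
\end{equation}
The other, $S_2$, is given by $(U,V)\mapsto(-U,V)$; it is defined near each periodic point because $D\ne0$. The second half of the orbit of a ray $P$ is the reversed mirror image of the first half of the orbit of $S_2P$. Hence the return map is $T^{n+2}=S_1\circ S_2$.

Multiplying out the two linearised involutions gives the trace of the monodromy matrix $M$,
\[
\Tr M=2\,\frac{U_eV_f+U_fV_e}{U_eV_f-U_fV_e}\;.
\]
Here $\partial_f$ is a multiple of $\partial_u$, and $\partial_e$ is a multiple of $\partial_w+g^{-1}\partial_u$. So the residue $R=(2-\Tr M)/4$ is
\begin{equation}\label{res0}
R=\frac{U_u\,(V_w+V_u/g)}{D}\;.
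\end{equation}
The orbit is elliptic when $0<R<1$. Outside any fixed neighbourhood of the fold, $U_uV_u\to\frac12I_u^2>0$, while $g\to0$ and $D<0$. Thus $R<0$ there for large $n$, and the orbit is hyperbolic.

Near the fold put
\[
\sigma=-\frac{U_u}{U_w}\;,\qquad\Gamma=-\frac D{U_wV_w}\;,\qquad\text{so that}\quad-\frac{V_u}{V_w}=\sigma-\Gamma\;.
\]
Then (\ref{res0}) factorises:
\begin{equation}\label{res}
R=\frac{\sigma(\Gamma+g-\sigma)}{g\Gamma}\;,\qquad1-R=\frac{(\sigma-g)(\sigma-\Gamma)}{g\Gamma}\;.
\end{equation}
From now on, derivatives of $I$ are evaluated at the fold. By (\ref{limits}), as $n\to\infty$ and the point on $\BB_n$ approaches the fold,
\begin{equation}\label{Gamma}
n\Gamma\to\frac{16}{9\Lambda I_w^2}\;,\qquad\frac{d\sigma}{du}\to\frac{I_{uu}}{|I_w|}\;.
\end{equation}
So $\sigma$ is a coordinate on $\BB_n$ near the fold, and it is positive on the branch which leads to the cardioid. Since $dz/du=\sigma U_w/U_z$, equations (\ref{scale}) and (\ref{Iz}) give, in the same limit,
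\begin{equation}\label{deps}
\frac{d\eps}{d\sigma}=\Big(\frac{3aI_w^2}{2\Lambda I_{uu}}+o(1)\Big)\,n^{-3/2}\sigma\;.
\end{equation}

Both $n\Gamma$ and $n^{3/2}g$ have bounded derivatives with respect to $\sigma$, and $g/\Gamma\to0$. Each of the equations $\sigma=g$, $\sigma=\Gamma$ and $\sigma=\Gamma+g$ therefore has exactly one solution. As $\eps$ increases, (\ref{res}) yields the following sequence.
\begin{itemize}
\item At $\sigma=0$ the parameter has its nondegenerate minimum $\eps_n$, and $R$ has a simple zero. This is the saddle--node bifurcation. The partner orbit, with $\sigma<0$, is hyperbolic.
\item For $0<\sigma<g$ the orbit is elliptic. This is the interval $J_n'$.
\item For $g<\sigma<\Gamma$ it is inverse hyperbolic.
\item For $\Gamma<\sigma<\Gamma+g$ it is elliptic again. This is the interval $J_n$.
\item For $\sigma>\Gamma+g$ it is hyperbolic, all the way to the cardioid.
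\end{itemize}
This is the sequence computed in \cite{DB01} for $n=3,4,5$. The ranges of $\sigma$ belonging to $J_n'$ and $J_n$ both have length asymptotic to $g$. Integrating (\ref{deps}) over them proves part (ii) of the theorem, with
\begin{equation}\label{a12}
a_1=\frac{3aI_w^2}{16\Lambda I_{uu}}\;,\qquad a_2=\frac{4a}{3\Lambda^2I_{uu}}\;.
\end{equation}

We turn to nonlinear stability on $J_n$. Put $\beta=(\sigma-\Gamma)/g\in(0,1)$. By (\ref{deps}), $d\eps/d\beta\sim|J_n|$ uniformly on $J_n$. By (\ref{res}), $R\to1-\beta$ in $C^1$. Let $(u_0,0)$ be the periodic point, and introduce
\[
u=u_0+\varrho\,\hat u\;,\qquad w=g\varrho\,\hat w\;,\qquad\varrho=\sqrt{g/n}\;.
\]
Note that $\varrho^2\ll g\ll\varrho$.

\begin{lemma}\label{henon}
Uniformly for $\beta\in(0,1)$ and bounded complex $(\hat u,\hat w)$, the return map converges to
\[
\hat w_{k+1}=-\hat w_k+2\beta\hat u_k-2\gamma\hat u_k^3\;,\qquad\hat u_{k+1}=-\hat u_k+2\hat w_{k+1}\;,
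\]
where $\gamma=\frac9{32}\Lambda I_{uu}^2>0$.
\end{lemma}

\begin{proof}
Since $V_w\to I_w\ne0$, we can use $(u,V)$ as coordinates on a fixed complex neighbourhood of the fold. Write $w=W(u,V)$ and $U=\tilde U(u,V)$, so that $\tilde U_u=D/V_w$. By (\ref{limits}), the functions $W$, $\tilde U$ and $n\tilde U_u$ converge there with all derivatives. At the periodic point $(u_0,V_0)$ we have $W=\tilde U=0$ and $W_u=\sigma-\Gamma=\beta g$. At this point also
\[
W_{uu}\to\frac{I_{uu}}{|I_w|}\;,\qquad\tilde U_V\to\frac12\;,\qquad
j_n:=n\tilde U_u\to j=\frac8{9\Lambda|I_w|}\;.
\]

In the original coordinates $V_u=O(g)$ at the periodic point. Taylor's formula therefore gives
\[
V-V_0=\varrho^2\big(\tfrac12I_{uu}\hat u^2+o(1)\big)\;.
\]
Using $n\varrho^2=g$, we obtain, for this $V$ and any $u'=u_0+O(\varrho)$,
\[
n\tilde U(u',V)=j_n(u'-u_0)+g\big(\tfrac14I_{uu}\hat u^2+o(1)\big)\;.
\]
The involution $S_2$ keeps $V$ fixed and replaces $u$ by the solution $u'$ of $\tilde U(u',V)=-\tilde U(u,V)$. By Rouch\'e's theorem this solution exists and is unique at distance $O(\varrho)$ from $u_0$. The midpoint $\bar u=(u+u')/2$ satisfies
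\[
\bar u-u_0=-g\Big(\frac{I_{uu}}{4j}\hat u^2+o(1)\Big)\;.
\]
In particular $u'-u=\varrho(-2\hat u+o(1))$. The change in $w$ is
\begin{align*}
W(u',V)-W(u,V)&=(u'-u)\big(W_u(\bar u,V)+O(\varrho^2)\big)\\
&=(u'-u)\,g\big(\beta-\gamma\hat u^2+o(1)\big)\;,
\end{align*}
with $\gamma=I_{uu}^2/(4j|I_w|)$. So $S_2$ converges to $(\hat u,\hat w)\mapsto(-\hat u,\ \hat w-2\beta\hat u+2\gamma\hat u^3)$. By (\ref{S1}), $S_1$ is $(\hat u,\hat w)\mapsto(\hat u-2\hat w,-\hat w)$. Composing the two proves the lemma.
\end{proof}

For real bounded $(\hat u,\hat w)$ we have $w=O(\lambda^2)$ for both $P$ and $S_2P$, so the whole orbit is physical. Eliminating $\hat w$ from the limit map gives the cubic H\'enon map
\begin{equation}\label{cubic}
\hat u_{k+1}+\hat u_{k-1}=2\cos\omega\;\hat u_k-4\gamma\hat u_k^3\;,\qquad\cos\omega=2\beta-1\;.
\end{equation}
Its first Birkhoff coefficient is found by inserting $\hat u_k=r\cos(k\omega'+\varphi)+O(r^3)$. The third harmonic can be removed unless $\omega=\pi/2$, and the first harmonic gives
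\[
\omega'=\omega+\frac{3\gamma}{2\sin\omega}\,r^2+\dots
\]
So the coefficient is nonzero. The resonances of order three and four are at $\beta=\frac14$ and $\beta=\frac12$.

We use Moser's theorem \cite[\S\S32--34]{SM71} in the following form. Suppose an analytic area preserving map has an elliptic fixed point whose multiplier is not a root of unity of order at most four, and whose first Birkhoff coefficient is nonzero. Then every neighbourhood of the point contains an invariant curve surrounding it. The curves are obtained from the twist theorem on small annuli, whose hypotheses persist under area preserving perturbations that are small on a complex neighbourhood.

Let $\mathcal K$ be a compact subset of $(0,1)\setminus\{\frac14,\frac12\}$. By Lemma~\ref{henon}, the first Birkhoff coefficient of the billiard orbit is nonzero for $\beta\in\mathcal K$ and large $n$. Since $R$ is strictly monotone on $J_n$, the two resonances divide $J_n$ into three intervals. On each of them the coefficient is analytic in $\eps$ and not identically zero, so its zeros are isolated. For all other parameters the orbit is surrounded by arbitrarily small invariant curves. These bound invariant sets of small positive measure, and neither the billiard map nor the flow is ergodic.

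By the persistence just mentioned and compactness, there is $r_0>0$ such that for $\beta\in\mathcal K$ and large $n$ some invariant curve encloses the disc of radius $r_0$ in the $(\hat u,\hat w)$ plane. The enclosed region has phase space area at least $\frac\pi2r_0^2\lambda^4g\varrho^2$, which is of order $n^{-7}$. Its $n+2$ images under $T$ are disjoint, because the orbit leaves the vertex region almost normally only once per period. Their total area is therefore at least a constant times $n^{-6}$, which is of order $(1-\eps)^4$. The fraction of $J_n$ with $\beta\in\mathcal K$ tends to the measure of $\mathcal K$. This proves part (iii).

\section{Statistics of the stable intervals}

Before adding up the widths we must show that the intervals do not overlap. This requires the spacing of the $\eps_n$, which does not follow from their leading asymptotics.

Write $U^{(n)}$ for the function $U$ belonging to $n$. Let $F_n(\eps)$ be its minimum over the rays which leave the vertex, with $u$ near its value at the fold. Then $F_n(\eps_n)=0$. For one and the same ray and table,
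\[
U^{(n+1)}-U^{(n)}=\tfrac12y_{\lfloor n/2\rfloor}=\frac{I+o(1)}{2n}\;.
\]
At $\eps=\eps_n$ the minimising rays for both functions approach the fold, where $I=\Lambda$. Hence
\[
F_{n+1}(\eps_n)=\frac{\Lambda+o(1)}{2n}\;.
\]
On the other hand, (\ref{limits}) and (\ref{Iz}) show that between $\eps_n$ and $\eps_{n+1}$
\[
\frac{dF_{n+1}}{d\log\delta}\to\tfrac12z_*I_z=\frac\Lambda3\;.
\]
Since $F_{n+1}(\eps_{n+1})=0$, we conclude that
\[
\log\frac{1-\eps_{n+1}}{1-\eps_n}\sim-\frac3{2n}\;,\qquad\eps_{n+1}-\eps_n\sim\tfrac32a\,n^{-5/2}\;.
\]
This completes part (i).

The interval $J_n$ lies within $O(n^{-7/2})$ of $\eps_n$, so the $J_n$ are pairwise disjoint for large $n$. Those contained in $(1-d,1)$ have $n\ge N$, with $aN^{-3/2}\sim d$. Their total width is asymptotic to
\[
\sum_{n\ge N}a_2n^{-4}\sim\frac{a_2}{3N^3}\sim\frac{a_2}{3a^2}\,d^2\;.
\]
Removing the exceptional sets of part (iii) leaves an open set of the same measure. This proves (\ref{measure}) and completes the proof of the theorem.

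The spacing also gives a local statement. Consider any parameter interval at distance $d$ from the cardioid whose length is much larger than $d^{5/3}$ and much smaller than $d$. The $J_n$ occupy a fraction of it asymptotic to $2a_2d/(3a^2)$. Thus, on these scales, a lima\c{c}on chosen at random is non-ergodic with probability at least a constant times its distance to the cardioid.

For the family $A^nBB$ the asymptotics are exact. We have not evaluated the constants, and the value $1.65$, fitted in \cite{DB01} over a finite range of $n$, need not equal $a$. For the whole non-ergodic set, (\ref{measure}) is only a lower bound. The observation in \cite{DB01} that these orbits tend to have the widest stable intervals suggests that the exponent $2$ may be the true one. A matching upper bound would imply that some lima\c{c}on billiards with $\eps<1$ are ergodic, and that question remains open.

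\end{document}
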